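# Quantum magnetism without lattices at arbitrary repulsion in trapped one-dimensional spinor gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-chain model of trapped one-dimensional (1D) spinor gases is usually derived to first order in the inverse interaction strength $1/g$. We prove that this expansion is unnecessary. Let each exchange constant be the pressure on its bond in the spinless Bose gas with the same $g$, divided by $g$. The inverse Hamiltonians of the gas and of the chain then differ by at most $1/\hbar\omega$ in operator norm, where $m\omega^2$ is a lower bound on the trap curvature. This holds for every $g>0$, every particle number, and any number of bosonic or fermionic components, and the constant is optimal. For large, harmonically trapped Bose gases the chain gives the lowest spin levels with vanishing relative error, from the mean-field Thomas-Fermi regime to the Tonks-Girardeau limit.

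## I. Introduction

Strongly repulsive atoms in a 1D trap keep their order and exchange spin only with their neighbors. Building on work for homogeneous systems [1], Deuretzbacher *et al.* [2] showed that such a gas forms a spin chain without a lattice, and Volosniev *et al.* [3] obtained an equivalent strong-coupling solution. Short antiferromagnetic chains were subsequently realized [4]. The model has been applied to impurities [5] and extended to spin-dependent interactions [6] and excited motional states [7,8]. Its exchange constants can be computed for several tens of particles [9,10].

These works use first-order perturbation theory in $1/g$. Higher orders have been evaluated for a few trapped fermions [11], and the chain appears in rigorous bounds on the ground-state energy of dilute untrapped Fermi gases [12]. At intermediate coupling, the Bethe ansatz gives the magnon mass of the homogeneous Bose gas [13], which Ristivojevic expressed exactly through the equation of state [14]. A trap destroys integrability, and trapped spin waves were treated in Ref. [13] by a local density approximation (LDA). We are not aware of a controlled spin-chain description of a trapped gas at intermediate or weak coupling.

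Here we construct such a description for all repulsive couplings in uniformly convex traps. Its error bound is explicit and depends neither on $g$ nor on the particle number $N$. The small parameter is the chain energy in units of the trap frequency. The main text states the result and its consequences, and the appendices contain the proof.

## II. Spin chain at finite repulsion

We consider $N\ge2$ particles with the Hamiltonian

$$
H=\sum_j\Big[-\frac{\hbar^2}{2m}\frac{\partial^2}{\partial z_j^2}+V(z_j)\Big]+g\sum_{j<l}\delta(z_j-z_l),\qquad 0<g<\infty, \tag{1}
$$

defined through its quadratic form. The trap is twice continuously differentiable and obeys

$$
V''\ge m\omega^2>0,\qquad |V'|\le \text{const}\,(1+|V|). \tag{2}
$$

The second condition only excludes faster-than-exponential growth. We set $\hbar=m=\omega=1$ unless these symbols are displayed.

Wave functions take values in the $N$-particle spin space and satisfy $\Psi(\pi z)=\hat\pi\Psi(z)$, where $(\pi z)_j=z_{\pi^{-1}(j)}$. The operator $\hat\pi$ permutes the spins and, for fermions, includes the sign of the permutation $\pi$. We use only that $\hat\pi$ is a finite-dimensional unitary representation. All results therefore hold separately in each sector of fixed populations or total spin.

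Let $\psi>0$ be the normalized ground state of spinless bosons at the same $g$, and $E_B$ its energy. Averages over the ordered sector $C=\{z_1<\dots<z_N\}$ are written $\langle f\rangle=N!\int_C\psi^2f\,dz$. A spin function $\chi$ is mapped isometrically to a state of the gas by

$$
(W\chi)(\pi z)=\psi(z)\,\hat\pi\chi,\qquad z\in C. \tag{3}
$$

This map appears in Appendix A of Ref. [2], where it is used near $1/g=0$.

## III. Spin-spin interactions

The pressure on bond $i$ is the mean force with which the trap pushes the particles to its right against the others:

$$
p_i=\sum_{j>i}\langle V'(z_j)\rangle,\qquad i=1,\dots,N-1. \tag{4}
$$

It is positive, because the numbers $\langle V'(z_j)\rangle$ increase strictly with $j$ and sum to zero. Writing $s_i$ for the transposition $(i,i+1)$, we define

$$
H_s=\sum_{i=1}^{N-1}J_i\,(1-\hat s_i),\qquad J_i=\frac{\hbar^2p_i}{mg}. \tag{5}
$$

This chain is ferromagnetic for bosons and antiferromagnetic for fermions.

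The zero modes of $H_s$ are the spin functions invariant under all $\hat\pi$. Since $\psi$ is also the unique ground state of distinguishable particles, $W$ maps them onto the zero modes of $H-E_B$ (cf. Ref. [15]). Inverses are defined to vanish on zero modes.

**Theorem.** *Under condition (2), for every $N\ge2$, every $g>0$, and any number of bosonic or fermionic components,*

$$
\big\|(H-E_B)^{-1}-WH_s^{-1}W^\dagger\big\|\le\frac1{\hbar\omega}. \tag{6}
$$

The two operator inequalities contained in Eq. (6) are derived in Appendices C and E.

The constant cannot be lowered. For harmonically trapped bosons, the center-of-mass excitation of a polarized ground state has energy $\hbar\omega$ and is orthogonal to the range of $W$. Equation (6) is then an equality for all $N$ and $g$.

The known model is the limit $g\to\infty$. Appendix F shows that in this limit

$$
p_i\to N!\int_{\overline C}dz\,\delta(z_i-z_{i+1})\Big|\frac{\partial\psi_F}{\partial z_i}\Big|^2, \tag{7}
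$$

where $\psi_F$ is the ground state of spinless fermions, with energy $E_F$, and the delta function has full weight on the boundary. The theorem applied to spinless fermions gives $E_B=E_F-2\sum_iJ_i+O(g^{-2})$. Thus $E_B+H_s$ reduces to the Hamiltonian of Ref. [2]. The approximate proportionality of its exchange constants to the ideal Fermi pressure was noted in Ref. [10].

The LDA provides a check at finite $g$, which plays no role in the proof. Replacing $p_i$ by the pressure $p(n)$ of the homogeneous gas at density $n$, a long-wavelength magnon has energy $Jk^2/n^2\equiv k^2/2m^*$. Hence $m/m^*=2p/(gn^2)$, which is the Bethe-ansatz formula of Ref. [14].

## IV. Energy levels and states

Let $\varepsilon_1\le\varepsilon_2\le\dots$ be the positive eigenvalues of $H-E_B$, and $\lambda_1\le\dots\le\lambda_d$ those of $H_s$, counted with multiplicity. The min-max principle turns Eq. (6) into

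$$
\Big|\frac1{\varepsilon_k}-\frac1{\lambda_k}\Big|\le\frac1{\hbar\omega}\quad(k\le d),\qquad \varepsilon_k\ge\hbar\omega\quad(k>d). \tag{8}
$$

For $\lambda_k<\hbar\omega$ this reads

$$
\frac{\lambda_k}{1+\lambda_k/\hbar\omega}\le\varepsilon_k\le\frac{\lambda_k}{1-\lambda_k/\hbar\omega}. \tag{9}
$$

The chain therefore neither misses low-lying levels nor produces spurious ones. This includes levels with several interacting magnons.

Eigenstates are controlled as well. Let $\Psi$ be a normalized eigenstate of $H-E_B$ with eigenvalue $\varepsilon>0$. Applying the operator in Eq. (6) to $\Psi$ and projecting with $1-WW^\dagger$ gives $\|(1-WW^\dagger)\Psi\|\le\varepsilon/\hbar\omega$.

## V. Spin dynamics

For every spin function $\chi$ and every time $t$,

$$
\big\|e^{-i(H-E_B)t}W\chi-We^{-iH_st}\chi\big\|\le2\|H_s\chi\|+|t|\,\|H_s^2\chi\|. \tag{10}
$$

Zero modes evolve trivially, so we may take $\chi$ orthogonal to them. Consider

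$$
\Phi(\tau)=e^{-i(H-E_B)(t-\tau)}(H-E_B)^{-1}WH_se^{-iH_s\tau}\chi .
$$

By Eq. (6), $\Phi(0)$ and $\Phi(t)$ lie within $\|H_s\chi\|$ of the two states compared in Eq. (10), and $\|d\Phi/d\tau\|\le\|H_s^2\chi\|$. This proves the claim.

A superposition of chain levels below $\lambda\ll\hbar\omega$ is thus described accurately for $t\ll\hbar^2\omega/\lambda^2$, which is much longer than $\hbar/\lambda$.

## VI. Validity regime

We now estimate the chain energies for the harmonic trap. Define the cloud radius $R$ by $NR^2=\langle|z|^2\rangle\le2E_B$. Since $\sum_j\langle z_j\rangle=0$,

$$
gJ_i\le\tfrac12\sum_j|\langle z_j\rangle|\le NR/2 .
$$

The bound $E_B\le E_F=N^2/2$ gives $R\le\sqrt N$. A product of Gaussians of width $a$ gives

$$
\frac{E_B}N\le\frac1{4a^2}+\frac{a^2}4+\frac{gN}{2\sqrt{2\pi}\,a},
$$

and the choice $a=(gN)^{1/3}$ yields $R\le1.2\,(gN)^{1/3}$ for $gN\ge1$.

For bosons with one flipped spin, $\sum_i(1-\hat s_i)$ has the eigenvalues $2-2\cos(\pi k/N)\le\pi^2k^2/N^2$. In this sector, and for $gN\ge1$, we obtain

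$$
\frac{\lambda_k}{\hbar\omega}\le\frac{\pi^2k^2R}{2gN}\le6k^2\min\Big\{\frac1{(gN)^{2/3}},\ \frac1{g\sqrt N}\Big\}. \tag{11}
$$

At fixed $k$, the relative error in Eq. (9) therefore vanishes whenever $gN\to\infty$. By comparison, the Tonks-Girardeau regime requires $g\gg\sqrt N$. In the crossover $g\sim\sqrt N$ the error is $O(1/N)$. The chain remains accurate in the weakly correlated regime $1/N\ll g\ll\sqrt N$. There the first-order exchange constants, of order $N^{3/2}/g$ at the trap center [2], are too large by a factor at least of order $(\sqrt N/g)^{1/3}$.

The theorem is accurate only for chain energies small compared with $\hbar\omega$. For two-component fermions the lowest level of $H_s$ is already of order $\sum_iJ_i$, so strong coupling is still needed. In that case the gain is an explicit error bar. Because $\|H_s\|\le N^{5/2}/g$, Eq. (9) brackets the entire multiplet when $g>N^{5/2}$. We make no claim for $g<0$ or for spin-dependent forces.

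## VII. Summary

A repulsive 1D spinor gas in a uniformly convex trap is described at low energy by a nearest-neighbor spin chain whose exchange constants are the bond pressures divided by $g$. These require only the mean trap forces in one spinless ground state. Levels, states, and dynamics obey error bounds that are uniform in the coupling and in the particle number. For bosons, quantum magnetism without a lattice therefore does not require strong interactions.

## Appendix A: Spinless ground state

This appendix establishes the regularity and concavity properties of $\ln\psi$. Write $V(x)=x^2/2+v(x)$ with $v$ convex. Until Appendix F we assume instead of Eq. (2) that $v'$ is bounded and Lipschitz.

We put $U=\sum_jV(z_j)$ and $\tilde U=\sum_jv(z_j)$, with Hessians $U''=1+\tilde U''$, and define

$$
\Theta(z)=\tfrac12\sum_{j<l}|z_j-z_l|,\qquad r=\nabla\Theta .
$$

Thus $r_j$ is the rank of particle $j$ minus $(N+1)/2$, and $|r|^2$ is constant. We introduce $\Lambda$, $\eta$, and $b$ through

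$$
\psi=e^{\,g\Theta-|z|^2/2-\Lambda},\qquad\eta=\nabla\Lambda,\qquad b=\nabla\ln\psi=gr-z-\eta. \tag{A1}
$$

The combination $b-gr$ is suggested by the exchange-operator formalism [16].

**Regularity.** Since $\frac12\Delta\Theta=\sum_{j<l}\delta(z_j-z_l)$, the contact terms cancel in the equation for $e^{-\Lambda}$, whose coefficients are then locally bounded. Elliptic regularity and Harnack's inequality [17] give $\Lambda\in W^{2,q}_{\rm loc}(\mathbb R^N)$ for all $q<\infty$. The Schrödinger equation becomes

$$
\tfrac12\Delta\Lambda-z\cdot\eta-\tfrac12|\eta|^2+g\,r\cdot\eta+g\Theta+\tilde U=\text{const}. \tag{A2}
$$

By symmetry, $\eta_j-\eta_l$ vanishes at $z_j=z_l$. Hence

$$
r\cdot\eta=\tfrac12\sum_{j<l}\operatorname{sgn}(z_j-z_l)(\eta_j-\eta_l)
$$

lies in $W^{1,q}_{\rm loc}$. Equation (A2) now gives $\Lambda\in W^{3,q}_{\rm loc}$, and in particular $\Lambda\in C^2$.

**Ground-state representation.** The substitution $\Psi=\psi f$ turns $H-E_B$ into $L=-\frac12\Delta-b\cdot\nabla$, with quadratic form $\frac12\int\psi^2|\nabla f|^2$. On scalar functions, $(1+L)^{-1}$ preserves positivity, fixes constants, and commutes with permutations. For functions on $C$ we write

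$$
(f,h)=\langle f^\dagger h\rangle,\qquad\mathcal E(f,h)=\tfrac12\langle\nabla f^\dagger\cdot\nabla h\rangle,\qquad \mathcal E(f)=\mathcal E(f,f).
$$

We call $f$ *physical* if $\psi f$ is a wave function of finite energy. Then $\hat s_if=f$ on the face $\Sigma_i$ of $C$ where $z_i=z_{i+1}$, and $W^\dagger\Psi=\langle f\rangle$.

**Equation for $\eta$.** Differentiating Eq. (A2) gives $(1+L)\eta_j=gr_j+v'(z_j)$. A solution $h\in L^2(\psi^2dz)$ of $(1+L)h=0$ vanishes, as one sees by testing with $\theta^2h$ and letting the cutoff $\theta$ tend to 1. Since $\eta\in L^2(\psi^2dz)$,

$$
\eta_j=(1+L)^{-1}\big[gr_j+v'(z_j)\big],\qquad L(z_j+\eta_j)=V'(z_j). \tag{A3}
$$

In particular $\eta$ is bounded, and $\ln\psi=-|z|^2/2+O(1+|z|)$.

On the half-space $z_j>z_l$, the difference $\eta_j-\eta_l$ has a nonnegative source and zero boundary value. Testing with its negative part shows that it is nonnegative. Consequently $r\cdot\eta=\Theta(\eta)$.

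We call a function *moderate* if it lies in $L^q(\psi^2dz)$ for all $q<\infty$. Apply interior $W^{2,q}$ estimates to Eq. (A3) on balls of radius $1/(1+|z|)$, on which the rescaled drift is bounded. They show that $\nabla\eta$ grows at most polynomially and that $\nabla^2\eta$ is moderate.

**Convexity.** We use Korevaar's two-point method [18]. Write $[f]=2f(c)-f(c+d)-f(c-d)$ for $c,d\in\mathbb R^N$, and suppose that $[\Lambda]>0$ somewhere.

For a fixed small $\alpha\in(0,1)$, the supremum of $[\Lambda]-\alpha|d|^2-\delta|c|^2$ stays above a positive constant as $\delta\downarrow0$. Because $\Lambda$ is Lipschitz, it is attained at points where $|d|$ is bounded away from zero and $\delta|c|\to0$. At these points,

$$
\eta(c\pm d)=\eta(c)-\delta c\mp\alpha d,\qquad[\Delta\Lambda]\le2N\delta .
$$

It follows that

$$
[-z\cdot\eta]=-2\delta|c|^2-2\alpha|d|^2,\qquad[-\tfrac12|\eta|^2]=\alpha^2|d|^2+o(1).
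$$

Convexity of $\Theta$ and $\tilde U$ gives $[\Theta(\eta)]\le o(1)$ and $[g\Theta+\tilde U]\le0$. Applying $[\,\cdot\,]$ to Eq. (A2) then yields $0\le-\alpha(2-\alpha)|d|^2+o(1)$, a contradiction. Thus $\Lambda$ is convex, and

$$
M\equiv1+\nabla^2\Lambda\ge1 . \tag{A4}
$$

Inside $C$ we have $M=-\nabla^2\ln\psi$.

## Appendix B: Density excitations

Here we bound the gap and the response of the spinless gas. Let $L_0$ be the restriction of $L$ to symmetric functions, which we identify with arbitrary functions on $C$. It has real orthonormal eigenfunctions $h_0=1,h_1,\dots$ with eigenvalues $0=\nu_0<\nu_1\le\dots$.

Agmon's estimate [19] gives $e^{(1-\delta)|z|^2/2}\psi h_n\in L^2(dz)$ for every $0<\delta<1$; the nonnegative contact term does not affect its proof. The interior estimates used above then show that $h_n$ and its first two derivatives are moderate.

Let $h$ be a finite real combination of the $h_n$. Put $\zeta=\nabla h$ and $n_{jl}=\nabla(z_j-z_l)$. As distributions,

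$$
\nabla b=-M+g\sum_{j<l}\delta(z_j-z_l)\,n_{jl}n_{jl}^T .
$$

By symmetry, $n_{jl}\cdot\zeta=0$ at $z_j=z_l$. Differentiating $Lh$ and the second identity in Eq. (A3) therefore gives

$$
\nabla Lh=(L+M)\zeta,\qquad LM=U''-M^2+g\sum_{j<l}\delta(z_j-z_l)\,n_{jl}(Mn_{jl})^T .
$$

We test the first equation with $M\zeta$ and the second with $\zeta\zeta^T$, which removes the delta terms. Using $M\ge0$, we find

$$
\begin{aligned}
\langle\nabla Lh\cdot M\zeta\rangle&=\langle|M\zeta|^2\rangle+\tfrac12\sum_l\langle\partial_l\zeta\cdot M\partial_l\zeta\rangle+\tfrac12\sum_{j,l}\mathcal E(M_{jl},\zeta_j\zeta_l)\\
&\ge\tfrac12\langle|M\zeta|^2\rangle+\tfrac12\langle\zeta\cdot U''\zeta\rangle .
\end{aligned}
$$

The left side is at most $\mathcal E(Lh)+\frac12\langle|M\zeta|^2\rangle$. Hence

$$
\mathcal E(Lh)-\mathcal E(h)\ge\tfrac12\langle\nabla h\cdot\tilde U''\nabla h\rangle\ge0. \tag{B1}
$$

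Taking $h=h_1$ shows that $\nu_1\ge1$, as also follows from Eq. (A4) and the Brascamp-Lieb inequality [20].

Next let $e\in\mathbb R^N$, and define $y=e\cdot z$ and $w=e\cdot\nabla\tilde U$ on $C$. Since $\nabla w=\tilde U''e$, the Cauchy-Schwarz inequality and Eq. (B1) give

$$
\mathcal E(w,h)^2\le\mathcal E(y,w)\,\big[\mathcal E(Lh)-\mathcal E(h)\big].
$$

The coefficient $w_n=(h_n,w)$ thus vanishes whenever $\nu_n=1$. We can therefore define $(L_0-1)^{-1}w$ by omitting these modes. Choosing for $h$ the partial sums of $\sum_{\nu_n>1}w_nh_n/(\nu_n^2-1)$, we obtain

$$
\sum_\pm\big(w,(L_0\pm1)^{-1}w\big)=\sum_{\nu_n>1}\frac{2\nu_nw_n^2}{\nu_n^2-1}\le2\,\mathcal E(y,w). \tag{B2}
$$

This extends to spin-valued $e$ by summing over the real and imaginary parts of its components.

On the permutation-invariant part of the spin space, $H_s$ vanishes and Eq. (6) is the statement $\nu_1\ge1$. In Appendices C and E we work on the orthogonal complement, where there are no zero modes.

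## Appendix C: Upper bound on the energies

We first bound the effect of an arbitrary permutation by that of neighbor exchanges, and then average over the permutations generated by $L$.

### 1. Permutation inequality

Define $D_i(\pi)=\sum_{j>i}[j-\pi(j)]$. We claim that

$$
|\chi-\hat\pi\chi|^2\le\tfrac12\sum_i\big[D_i(\pi)+D_i(\pi^{-1})\big]\,|\chi-\hat s_i\chi|^2. \tag{C1}
$$

For a transposition this is the chain case of Chen's moving particle lemma [21]. The triangle inequality below also appears in Ref. [22], and a related extremal property of the reflection representation was found by Kassabov [23].

For a transposition $s$, put $d_s=|\chi-\hat s\chi|$. With $t=\pi s\pi^{-1}$ we have $(1-\hat t)\hat\pi(1-\hat s)=2\hat\pi(1-\hat s)$, so that

$$
|\chi-\hat\pi\hat s\chi|^2-|\chi-\hat\pi\chi|^2=\operatorname{Re}\,(\chi-\hat t\chi)^\dagger\hat\pi(\chi-\hat s\chi)\le d_td_s. \tag{C2}
$$

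Take $s=(j,k)$, $s'=(k,l)$, and $t=ss's=(j,l)$. Applying Eq. (C2) along $s\to ss'\to t$ gives $d_t^2-d_s^2\le d_{s'}(d_t+d_s)$, that is, $d_t\le d_s+d_{s'}$. With $x_j=\sum_{i<j}d_{s_i}$, we conclude that $d_{(j,l)}\le|x_l-x_j|$.

Every permutation is reached from the identity by steps $\pi\to\pi s_i$ with $\pi(i)<\pi(i+1)$. By Eq. (C2), such a step increases $|\chi-\hat\pi\chi|^2$ by at most $(x_{\pi(i+1)}-x_{\pi(i)})(x_{i+1}-x_i)$. It increases $\frac12\sum_j(x_{\pi(j)}-x_j)^2$ by exactly this amount. Therefore

$$
|\chi-\hat\pi\chi|^2\le\tfrac12\sum_j(x_{\pi(j)}-x_j)^2\le\tfrac12\sum_j|\pi(j)-j|\,{\sum_i}'d_{s_i}^2,
$$

where the primed sum runs over the bonds between $j$ and $\pi(j)$. The coefficient of $d_{s_i}^2$ is

$$
\tfrac12\sum_j[\pi(j)-j]\big(\mathbb 1_{\pi(j)>i}-\mathbb 1_{j>i}\big)=\tfrac12\big[D_i(\pi^{-1})+D_i(\pi)\big],
$$

which proves Eq. (C1).

### 2. Average over permutations

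The numbers $\mu(\pi)=\langle(1+L)^{-1}\mathbb 1_{\pi C}\rangle$ form a probability distribution. Self-adjointness and permutation symmetry of $L$ give $\mu(\pi^{-1})=\mu(\pi)$. By Eq. (3),

$$
K\equiv W^\dagger(1+H-E_B)^{-1}W=\sum_\pi\mu(\pi)\,\hat\pi .
$$

Averaging Eq. (C1) gives $1-K\le\sum_i\bar D_i(1-\hat s_i)$, where $\bar D_i=\sum_\pi\mu(\pi)D_i(\pi)$.

On $\pi C$, particle $j$ has rank $\pi^{-1}(j)$. Equations (A1) and (A3) thus yield

$$
g\bar D_i=g\sum_{j>i}\big\langle r_j-(1+L)^{-1}r_j\big\rangle=\sum_{j>i}\big\langle b_j+z_j+(1+L)^{-1}v'(z_j)\big\rangle .
$$

Everywhere in $\mathbb R^N$, the sum $\sum_{j>i}v'(z_j)$ is at most the sum of the $N-i$ largest values of $v'(z_l)$. The latter is a symmetric function, so $(1+L)^{-1}$ preserves its average, which is $\sum_{j>i}\langle v'(z_j)\rangle$. Hence

$$
g\bar D_i\le p_i-\sigma_i,\qquad\sigma_i\equiv-\sum_{j>i}\langle b_j\rangle=\frac{N!}2\int_{\overline C}\psi^2\,\delta(z_i-z_{i+1})\,dz\ge0 .
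$$

With $H_\sigma=g^{-1}\sum_i\sigma_i(1-\hat s_i)\ge0$, we arrive at

$$
1-K\le H_s-H_\sigma . \tag{C3}
$$

Put $T=1-(1+H-E_B)^{-1}$. Equation (C3) implies $\|T^{1/2}WH_s^{-1/2}\|\le1$. Taking the adjoint gives the first half of the theorem:

$$
WH_s^{-1}W^\dagger\le T^{-1}=(H-E_B)^{-1}+1. \tag{C4}
$$

## Appendix D: Pressure identities

The opposite inequality requires information on translations of all particles to the right of a bond. For $0\le i\le N$ define, on $C$,

$$
\partial_{(i)}=\sum_{j>i}\partial_j,\qquad B_i=\partial_{(i)}\ln\psi,\qquad X_i=\sum_{j>i}z_j,\qquad F_i=\partial_{(i)}U .
$$

For $1\le i<N$, let $n_i=\nabla(z_{i+1}-z_i)$ and $\langle h\rangle_i=N!\int_{\overline C}\psi^2h\,\delta(z_i-z_{i+1})\,dz$.

Inside $C$, Eq. (A3) gives $LB_i=-F_i$, and we also have $LX_i=-B_i$. On each face $\Sigma_k$, $n_k\cdot\nabla\ln\psi=g$. The derivative $\partial_{(i)}-\frac12\delta_{ik}\,n_k\cdot\nabla$ is tangent to $\Sigma_k$, so on that face

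$$
n_k\cdot\nabla B_i=-2\delta_{ik}\kappa_i,\qquad\kappa_i\equiv\tfrac14\,n_i\cdot Mn_i\ge0 .
$$

Green's formula now gives

$$
\mathcal E(B_i,h)+\langle F_ih\rangle=\langle\kappa_ih\rangle_i,\qquad\mathcal E(X_i,h)+\langle B_ih\rangle=-\tfrac12\langle h\rangle_i, \tag{D1}
$$

with vanishing right sides for $i=0,N$. In particular $\langle\kappa_i\rangle_i=p_i$.

We introduce the symmetric matrix

$$
\begin{aligned}
Y_{ik}&=\mathcal E(B_i,B_k)+\langle F_iB_k\rangle+\langle F_kB_i\rangle+\tfrac12\langle\partial_{(i)}\partial_{(k)}U\rangle\\
&=\langle\kappa_iB_k\rangle_i-\tfrac12\langle F_k\rangle_i .
\end{aligned} \tag{D2}
$$

The second line follows from Eq. (D1). It shows that $Y_{ik}=0$ if either index is $0$ or $N$. On $\Sigma_i$ we have $2B_i-B_{i-1}-B_{i+1}=g$ and $2F_i-F_{i-1}-F_{i+1}=0$. Therefore

$$
2Y_{ii}-Y_{i,i-1}-Y_{i,i+1}=gp_i. \tag{D3}
$$

**Off-diagonal elements.** We show that $Y_{ik}\le0$ for distinct bonds $i$ and $k$. Put $\beta=\partial_{(k)}B_i=\partial_{(i)}B_k$. For a smooth function $\theta$ of compact support, put $\theta_k=\partial_{(k)}\theta+2B_k\theta$.

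If $\theta$ vanishes near $\Sigma_k$, integration by parts along $\partial_{(k)}$ has no boundary terms and gives

$$
\mathcal E(\beta,\theta)=-\mathcal E(B_i,\theta_k)+\langle\theta\,\nabla B_i\cdot\nabla B_k\rangle .
$$

Using Eq. (D1) and $\langle F_i\theta_k\rangle=-\langle\theta\,\partial_{(k)}F_i\rangle$, we can write this as

$$
\mathcal E(\beta,\theta)+\langle\kappa_i\theta_k\rangle_i+\langle\kappa_k\theta_i\rangle_k=\big\langle\theta\,(\nabla B_i\cdot\nabla B_k-\partial_{(i)}\partial_{(k)}U)\big\rangle, \tag{D4}
$$

where the term on $\Sigma_k$ is zero. Equation (D4) is symmetric in $i$ and $k$. By a partition of unity, it holds whenever $\theta$ vanishes near $\Sigma_i\cap\Sigma_k$. The growth bounds of Appendix A allow us to remove a cutoff at infinity.

We choose $\theta=\vartheta\big((z_{i+1}-z_i+z_{k+1}-z_k)/\delta\big)$, where $\vartheta$ is smooth and nondecreasing, equal to 0 below 1 and to 1 above 2. Within $C$, the gradient of $\theta$ is $O(1/\delta)$ and is supported on a set of weight $O(\delta^2)$. Since $\nabla\beta$ is moderate, Hölder's inequality gives $\mathcal E(\beta,\theta)\to0$ as $\delta\to0$. The terms $\langle\kappa_i\partial_{(k)}\theta\rangle_i$ and $\langle\kappa_k\partial_{(i)}\theta\rangle_k$ are nonnegative. In the limit we find

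$$
2\langle\kappa_iB_k\rangle_i+2\langle\kappa_kB_i\rangle_k\le2\,\mathcal E(B_i,B_k)-\langle\partial_{(i)}\partial_{(k)}U\rangle .
$$

By Eqs. (D1) and (D2), this is $Y_{ik}\le0$.

**Spin algebra.** Let $A_i=(1-\hat s_i)/2$. For $|i-k|\ge2$ these projectors commute, so $A_iA_k\ge0$. In the three irreducible representations of $S_3$, the operator $S=A_i+A_{i+1}$ has only the eigenvalues $0,\frac12,\frac32,2$. Hence

$$
G_i\equiv A_iA_{i+1}+A_{i+1}A_i+\tfrac12(A_i+A_{i+1})=S^2-\tfrac12S\ge0 .
$$

Equation (D3) and the sign of the off-diagonal elements give

$$
\sum_{i,k=1}^{N-1}Y_{ik}A_iA_k=\frac g2\sum_ip_iA_i+\sum_{i=1}^{N-2}Y_{i,i+1}G_i+\sum_{|i-k|\ge2}Y_{ik}A_iA_k\le\frac{g^2}4H_s. \tag{D5}
$$

## Appendix E: Lower bound on the energies

We now combine the preceding estimates. For a spin function $\chi$, put $\chi_i=2A_i\chi/g$ and define on $C$

$$
u=\sum_iB_i\chi_i,\qquad y=\sum_iX_i\chi_i,\qquad w=\sum_i(F_i-X_i)\chi_i .
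$$

If $f$ is physical, then $\chi_i^\dagger f$ vanishes on $\Sigma_i$. Equation (D1) therefore gives $\mathcal E(u,f)=-(y+w,f)$ and $\mathcal E(y,f)=-(u,f)$.

We introduce the forms $Q_\pm(f,h)=\mathcal E(f,h)\pm(f,h)$ and the functions

$$
\phi_\pm=u\pm y+(L_0\pm1)^{-1}w,
$$

where $L_0$ acts on each spin component. The two relations above and the definitions of $p_i$ and $\sigma_i$ imply

$$
Q_\pm(\phi_\pm,f)=0\ \text{ for physical }f,\qquad\langle\phi_\pm\rangle=(\pm H_s-H_\sigma)\chi. \tag{E1}
$$

Expanding, and then using Eqs. (B2) and (D5), we obtain

$$
\begin{aligned}
Q_+(\phi_+)+Q_-(\phi_-)&=2\mathcal E(u)+2\mathcal E(y)+4\operatorname{Re}(u,y+w)+\sum_\pm\big(w,(L_0\pm1)^{-1}w\big)\\
&\le2\sum_{i,k}Y_{ik}\,\chi_i^\dagger\chi_k\le2\chi^\dagger H_s\chi .
\end{aligned} \tag{E2}
$$

To bound $Q_+(\phi_+)$ from below, define the physical function $f_0$ by $\psi f_0=(1+H-E_B)^{-1}W\chi$. Regard $\chi$ as a constant function on $C$. Equations (C3) and (E1) give

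$$
Q_+(\chi-f_0)=\chi^\dagger(1-K)\chi\le\chi^\dagger(H_s-H_\sigma)\chi=Q_+(\phi_+,\chi-f_0).
$$

The inequality $Q_+(\phi_+-\chi+f_0)\ge0$ now yields $Q_+(\phi_+)\ge\chi^\dagger(H_s-H_\sigma)\chi$. Inserting this into Eq. (E2), we get

$$
Q_-(\phi_-)\le\chi^\dagger H_+\chi,\qquad H_+\equiv H_s+H_\sigma. \tag{E3}
$$

Because $\nu_1\ge1$, the form $Q_0(f,h)=Q_-(f,h)+\langle f\rangle^\dagger\langle h\rangle$ is nonnegative. For physical $f$, we expand $Q_0(f+\phi_-)\ge0$ with Eqs. (E1) and (E3) and find

$$
Q_0(f)\ge2\operatorname{Re}\,\chi^\dagger H_+\langle f\rangle-\chi^\dagger H_+(1+H_+)\chi .
$$

The choice $\chi=(1+H_+)^{-1}\langle f\rangle$ gives the operator inequality

$$
H-E_B\ge1-WW^\dagger+W\frac{H_+}{1+H_+}W^\dagger .
$$

Inversion reverses inequalities between positive operators, and $H_+\ge H_s$. Hence

$$
(H-E_B)^{-1}\le1+WH_+^{-1}W^\dagger\le1+WH_s^{-1}W^\dagger. \tag{E4}
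$$

Equations (C4) and (E4) prove the theorem for bounded Lipschitz $v'$.

## Appendix F: General traps and infinite repulsion

It remains to remove the restriction on $v'$ and to derive Eq. (7). For a trap obeying Eq. (2), shift the coordinate and the energy so that $V(0)=V'(0)=0$. Replace $v$ outside $[-a,a]$ by its tangents at $\pm a$. The resulting potentials $V_a$ satisfy the assumptions of Appendix A and increase to $V$ as $a\to\infty$. They also obey $|V_a'|\le\text{const}\,(1+V_a)$ uniformly in $a$.

By monotone convergence of forms [24], the resolvents converge strongly. They are compact and decreasing, so they converge in norm. It follows that $E_B$, $\psi$, $W$, and $(H-E_B)^{-1}$ converge as well.

The kinetic-plus-contact energy and the trap energy are both lower semicontinuous, and their sum converges. Each therefore converges, and $U_a\psi_a^2\to U\psi^2$ in $L^1$. The uniform bound on $V_a'$ then gives convergence of every $p_i$ to its positive limit. Thus Eq. (6) passes to the limit, which completes the proof. ∎

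The same argument for $g\uparrow\infty$ shows that $\psi\to|\psi_F|$ and $p_i\to N!\int_CF_i\psi_F^2\,dz$. We multiply the Schrödinger equation for the real function $\psi_F$ by $\partial_{(i)}\psi_F$ and integrate over $C$. Since $\psi_F$ vanishes on the boundary,

$$
\int_CF_i\,\psi_F^2\,dz=\tfrac12\int_{\overline C}\delta(z_i-z_{i+1})\,|\nabla\psi_F|^2\,dz .
$$

On $\Sigma_i$ we have $|\nabla\psi_F|^2=2|\partial_i\psi_F|^2$, which gives Eq. (7).
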